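\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dv}{div}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{The critical velocity of vortex nucleation at a fractal wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the critical velocity of planar Ginzburg--Landau superflow along a wall that is rough on all scales. It obeys $V_c\propto(1-T/T_c)^p$, where $2p$ is the H\"older exponent of the ideal stream function at the wall. Below $V_c$ we construct stable vortex-free states. Above it we prove that a stable state needs a depleted surface sheet whose width grows as a power of the velocity. For every wall $1/4\le p\le1/2$, and uniform roughness always gives $p<1/2$. For a family of fractal walls $p$ is found exactly.
\end{abstract}

Experiments in rotating $^3$He-B show that vortices appear below the bulk instability velocity, by a factor that depends on the wall and is a power of the coherence length $\xi$ \cite{Parts,VEK}. Kusmartsev \cite{Kus} described nucleation by a surface vorticity sheet and the law $V_c=V_0(1-T/T_c)^p$. He argued that a single asperity leaves $p$ unchanged and suggested that dense random roughness might change it. For $^3$He he quoted $p=1/2$, and $p=1/4$ at a rough surface.

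Later quantitative theories replace the roughness by a wedge or a step and cut off the ideal flow at a distance $\xi$ from its edge \cite{VEK,BD,Alad,CB}. The most recent \cite{FJR} applies the sonic criterion \cite{FPR} there, with a fitted cutoff. The rigorous constructions known to us \cite{LW,ABGS} need a smooth boundary. Here we treat walls with asperities on all scales and prove
\begin{equation}
V_c\asymp\frac1{\Psi(\xi)},\qquad\text{so that}\quad p=\frac\alpha2\quad\text{if}\quad\Psi(r)=r^{\alpha+o(1)}.
\label{main}
\end{equation}
The function $\Psi(r)$ is the largest ideal flux passing between the wall and a point at distance $r$ from it.

The cutoff rule suggests (\ref{main}) but cannot justify it. Near the sound velocity the fluid is strongly compressible. If it stayed so over many scales, the ideal flow would not determine the exponent. Our main step is to show that a stable flow along a rough wall cannot do this.

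\medskip
{\it The model} is a planar channel $\Omega$ between a straight horizontal lid and a floor $\Gamma$. The floor is a simple curve invariant under $z\mapsto z+1$, with no smoothness assumed. The free energy per period is
\[
E=\int|\nabla u|^2+\frac{(1-|u|^2)^2}{2\xi^2},\qquad \xi=\xi_0(1-T/T_c)^{-1/2}\ll1 .
\]
A \emph{state} is a function of finite energy, with $|u|\le1$ and $u(z+1)=e^{i\gamma}u(z)$, at which $E$ is stationary under all bounded finite-energy variations with the same $\gamma$. It solves $\xi^2\Delta u+(1-|u|^2)u=0$ with the Neumann condition. It is \emph{stable} if the second variation is nonnegative. The current ${\rm Im}\,\bar u\nabla u$ has a stream function $\psi$, equal to $0$ on the floor and to the flux $V$ on the lid. We take $V\ge0$. Up to the width of the channel, $V$ is the mean velocity in units of $\hbar/m$.

Let $d(z)$ be the distance to $\Gamma$. Let $g$ map the strip $\{w=x+iy:\ 0<y<H\}$ conformally onto $\Omega$, with $g(w+1)=g(w)+1$ and with $y=0$ going to $\Gamma$. Then $y(z)$ is the stream function of the ideal flow, and
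\[
\Psi(r)=\max\{y(z):\ d(z)\le r\}.
\]
Positive constants $c,C$ depend only on $\Omega$ unless stated otherwise, and $\asymp$ means equality up to such factors.

We call $\Gamma$ \emph{uniformly rough} if, for some $\epsilon>0$, every straight segment of length $r\le\epsilon$ contains a point at distance at least $\epsilon r$ from $\Gamma$. This resembles the wiggliness condition of \cite{BJ}. It holds for von Koch curves of any angle.

A state has a \emph{sheet of width} $R$ if $|u|^2\ge1/2$ wherever $d\ge R$. Inside the sheet anything is allowed, including vortices. Uniform flow becomes unstable at density $2/3$, so the threshold $1/2$ does not exclude sonic or slightly supersonic flow. For fixed $L\ge1$ we define $V_c$ as the supremum of the fluxes of stable states with a sheet of width $L\xi$.

\medskip\noindent
{\bf Theorem 1.} {\it Let $\Gamma$ be uniformly rough. There is $R_0>0$ such that for $\xi\le R_0$:

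{\rm(a)} every flux $V\le c/\Psi(\xi)$ is carried by a stable state with $|u|^2\ge0.9$ everywhere;

{\rm(b)} a stable state with a sheet of width $R\in[\xi,R_0]$ has}
\[
V\le\frac{CR}{\xi\,\Psi(R)} .
\]
{\it Hence $c/\Psi(\xi)\le V_c\le CL/\Psi(\xi)$ when $L\xi\le R_0$. Moreover $\Psi(\xi)\ge c\,\xi^{1-\sigma}$ for some $\sigma>0$.}

\medskip\noindent
{\bf Theorem 2.} {\it For an arbitrary floor and small $\xi$, the conclusion of {\rm(a)} holds for}
\[
V\le c\max\Big\{\xi^{-1/2},\ \frac1{\Psi(\xi)\sqrt{\ln(1/\xi)}}\Big\},
\]
{\it and every state has $V\le C/\xi$.}

\medskip
Thus $1/4\le p\le1/2$ for every wall, and $p<1/2$ for a uniformly rough one. (If there is no single exponent, this applies to the upper and lower ones.) The thin crack was identified in \cite{Alad} as the worst wedge. Theorem 2 shows that no planar wall has a worse exponent.

\medskip
{\it Some elementary estimates} are used throughout. By reflection in the lid, $g$ is univalent for $0<y<2H$. Koebe's theorems \cite{Pom} give $d\asymp y|g'|$ and $|g'|\ge cy$. They also show that $d$ and $|g'|$ change by bounded factors over bounded hyperbolic distances. In particular we have the Beurling bound
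\begin{equation}
\Psi(r)\le C\sqrt r .
\label{beur}
\end{equation}
Let $z^*$ be a point of $\Gamma$ nearest to $z$. We call $[z,z^*)$ the normal segment of $z$. For $z'$ on it, $d(z')=|z'-z^*|$, and Harnack's inequality in the disc $B(z,d(z))$ gives
\begin{equation}
\frac{y(z')}{d(z')}\ge\frac12\,\frac{y(z)}{d(z)},\qquad\text{hence}\quad
\frac{\Psi(r)}r\le2\,\frac{\Psi(r')}{r'}\quad(r'\le r).
\label{harn}
\end{equation}

Every state satisfies
\begin{equation}
|\nabla u|\le C/\xi,\qquad|\psi|\le Cd/\xi\qquad\text{where }d\ge\xi .
\label{apri}
\end{equation}
The first bound follows from $|\Delta u|\le\xi^{-2}$, and it holds already for $d\ge\xi/2$. For the second, test the equation with $\eta^2u$, where $\eta$ is a cutoff at scale $\xi$. This gives $\int|\nabla\psi|^2\le\int|\nabla u|^2\le C$ over $\Omega\cap B(z^*,2\xi)$. Every circle about $z^*$ meets $\Gamma$, where $\psi=0$. So the Poincar\'e inequality on circles gives $\int\psi^2\le C\xi^2$ over the same set. With the gradient bound this yields $|\psi|\le C$ where $d=\xi$, and we integrate along normal segments. On the lid, (\ref{apri}) gives $V\le C/\xi$.

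Where $u\ne0$ write $u=fe^{i\phi}$ and $\rho=f^2$. The current is $\rho\nabla\phi$, the rotated gradient of $\psi$, and
\begin{equation}
\dv(\rho^{-1}\nabla\psi)=0,\qquad \xi^2\Delta f+f(1-\rho-\xi^2|\nabla\phi|^2)=0 .
\label{eqs}
\end{equation}
Expand $E$ along the variation $u(h+i\chi)$, and use current conservation and the equation tested with $u(h^2+\chi^2)$. The second-order term is
\begin{equation}
Q=\int\rho|\nabla h|^2+2\xi^{-2}\rho^2h^2+4\rho h\nabla\phi\cdot\nabla\chi+\rho|\nabla\chi|^2 .
\label{Q}
\end{equation}
When $1/2\le\rho\le1$, the first equation in (\ref{eqs}) obeys the maximum principle and the Harnack, H\"older and Caccioppoli estimates, with absolute constants \cite{GT}.

\medskip
{\it Flow through a nearly uniform density} is comparable to the ideal flow. The proof is the length--area argument of Teichm\"uller, Wittich and Belinskii \cite{LV}.

\medskip\noindent
{\bf Lemma 1.} {\it Let $\rho\in[1/2,1]$ be measurable and $1$-periodic in a strip $0<y<H'$, where $H/2\le H'\le H$. Let $\psi$ be the periodic solution of $\dv(\rho^{-1}\nabla\psi)=0$ with boundary values $0$ and $V>0$. Extend $\rho$ evenly and $\psi$ oddly across the edges. For $r\le\min(1,H')$ put}
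\[
D(w,r)=\int_{r<|w'-w|<1}\frac{1-\rho(w')}{|w'-w|^2}\,d^2w' .
\]
{\it Then $\int_{B(w,s)}|\nabla\psi|^2\le CV^2rs\,e^{CD(w,r)}$ for $s\le r$. If ${\rm Im}\,w=r$, then also $\psi(w)\ge cVr\,e^{-CD(w,r)}$.}

\medskip\noindent
{\it Proof.} Define $\phi$ by $\rho\nabla\phi=(\psi_y,-\psi_x)$. The map $F=\phi+i\psi$ is quasiregular, with Jacobian $|\nabla\psi|^2/\rho$ and dilatation $K=1/\rho\le2$. It satisfies $F(w+1)=F(w)+\gamma$ and $F(w+2iH')=F(w)+2iV$. The integral of the Jacobian over one period of the strip is $\gamma V$, so Dirichlet's principle gives $\gamma\asymp V$. Thus $F$ induces a map of degree one between tori, and it is a quasiconformal homeomorphism of the plane.

Let $M(s)$ be the maximum of $|F-F(w)|$ on the circle $|w'-w|=s$. For $2$-quasiconformal maps the minimum is at least $cM(s)$ \cite{LV}. Hence $M(1)\asymp V$, and the image of the annulus $s<|w'-w|<r$ has modulus $\ln(M(r)/M(s))+O(1)$. By the length--area inequalities, this modulus lies between $\int_s^r dt/(t\bar K)$ and $\int_s^r\bar K\,dt/t$, where $\bar K(t)$ is the mean of $K$ on the circle of radius $t$. Since $2-\bar K\le1/\bar K$ and $K-1\le2(1-\rho)$, we obtain
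\[
\Big|\ln\frac{M(r)}{Vr}\Big|\le C+CD(w,r),\qquad M(s)\le C(s/r)^{1/2}M(r).
\]
Finally, $\int_{B(w,s)}|\nabla\psi|^2\le\pi M(s)^2$. If ${\rm Im}\,w=r$, then $2\psi(w)=|F(w)-F(\bar w)|\ge cM(r)$. \hfill$\square$

\medskip
{\it On scales much larger than $\xi$} a stable state is a classical flow that is nowhere supersonic. Put $q_*=1/\sqrt3$ and $j_*=q_*-q_*^3=\frac23q_*$. For a vector $P$ with $|P|\le j_*$, define
\[
A(P)=\frac P{1-q^2},\qquad\text{where } q-q^3=|P|,\quad 0\le q\le q_* .
\]
A \emph{limit flow} is a function with $|\nabla\psi|\le j_*$ and $\dv A(\nabla\psi)=0$ weakly.

The derivative of $A$ has the eigenvalue $1/(1-3q^2)$ along $P$ and $1/(1-q^2)$ across it. Therefore $(A(P)-A(P'))\cdot(P-P')\ge|P-P'|^2$, which gives the comparison principle. Testing the difference of two equations also gives $\int\eta|\nabla(\psi-\psi')|^2\le C\int|\nabla\eta||\psi-\psi'|$ for cutoffs $\eta\ge0$. So locally uniform limits of limit flows are limit flows.

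\medskip\noindent
{\bf Lemma 2.} {\it Let $u_n$ solve the Ginzburg--Landau equation in a fixed open set, with $\xi_n\to0$ and $1/2\le\rho_n\le1$. Suppose that $Q\ge0$ for compactly supported variations. Then any locally uniform limit of $\xi_n\psi_n$ is a limit flow.}

\medskip\noindent
{\it Proof.} We use compensated compactness, as is done for classical sonic--subsonic flows in \cite{CDSW}. Here, however, the bound on the speed has to be deduced from stability.

Work in a disc and drop the index $n$. The fields $v=\xi\nabla\phi$ and $G=\xi\nabla f$ are bounded. Along a subsequence, $\xi\phi\to\bar\phi$ uniformly and $(f,v,G)$ has a Young measure. Write $\av\cdot$ for its mean at almost every point, and put $\bar v=\av v=\nabla\bar\phi$, $\bar j=\av{\rho v}$, $\bar\rho=\av\rho$.

Test $\dv(\rho v)=0$ with a cutoff times $\xi\phi$. Test the second equation in (\ref{eqs}) with a cutoff times $k(f)$, where $k$ is smooth. In the limit,
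\begin{equation}
\av{\rho|v|^2}=\bar j\cdot\bar v,\qquad \av{k'(f)|G|^2}=\av{k(f)f(1-\rho-|v|^2)} .
\label{ids}
\end{equation}
The choice $k=f$ gives
\[
|\bar j|^2\le\bar\rho\av{\rho|v|^2}\le\bar\rho\av{\rho(1-\rho)}\le\bar\rho^2(1-\bar\rho)\le j_*^2 .
\]
Put $v_1=A(\bar j)$ and $\rho_1=1-|v_1|^2$, so that $\rho_1v_1=\bar j$. It suffices to prove $\bar v=v_1$, because the limit equation then says that $\bar v$ has no curl. If $|\bar j|=j_*$, equality in the chain forces $\rho=2/3$ almost surely, and $\bar v=\frac32\bar j=v_1$.

Suppose that $|\bar j|<j_*$, and put $s=\rho_1-\rho$, $t=\rho_1/\rho$, $e=v_1-v$. The first identity in (\ref{ids}), and the second with $k=f-\rho_1/f$, become
\begin{align}
\av{s\,v_1\cdot e+\rho|e|^2}&=0,\label{A}\\
\av{(1+t)|G|^2+s^2+2s\,v_1\cdot e-s|e|^2}&=0.\label{B}
\end{align}
Stability gives a third relation,
\begin{equation}
\av{t^2|G|^2+\tfrac12s^2+2s\,v_1\cdot e+(\rho-2s)|e|^2}\ge0 .
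\label{C}
\end{equation}
To prove it, fix a constant $\rho_1$, a vector $a\ne0$ and a cutoff $\eta_0$. Put $\eta=\eta_0\cos(\omega a\cdot x)$, and insert in (\ref{Q})
\[
h=\eta\,\frac{\rho_1-\rho}{2\rho},\qquad \xi\chi=\eta(\bar\phi-\xi\phi)+\omega^{-1}\eta_0\sin(\omega a\cdot x).
\]
Then $\xi\nabla h=-\eta\rho_1G/f^3+o(1)$ and $\xi\nabla\chi=\eta(\bar v+a-v)+O(1/\omega)+o(1)$. In $\xi^2Q\ge0$ let $\xi\to0$ and then $\omega\to\infty$, so that $\eta^2$ tends weakly to $\eta_0^2/2$. As $\eta_0$ is arbitrary, (\ref{C}) holds almost everywhere with $\bar v+a$ in place of $v_1$. This is true for a countable dense set of pairs $(\rho_1,a)$, hence for all pairs. Take $a=v_1-\bar v$.

Now form $(\ref{B})+2\times(\ref{A})-\kappa\times(\ref{C})$, which is at most zero. If $\rho_1\le4/5$, take $\kappa=1$:
\[
\av{(1+t-t^2)|G|^2+\tfrac12s^2+2s\,v_1\cdot e+\rho_1|e|^2}\le0 .
\]
Here $t\le8/5$, so $1+t-t^2>0$. The form in $(s,e)$ is positive definite because $2|v_1|^2<\rho_1$. If $\rho_1>4/5$, take $\kappa=1/2$:
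\[
\av{(1+t-\tfrac12t^2)|G|^2+\tfrac34s^2+3s\,v_1\cdot e+\tfrac32\rho|e|^2}\le0 .
\]
Here $t\le2$, and the form is positive definite because $2|v_1|^2<2/5<\rho$. In both cases $e=0$ almost surely, so $\bar v=v_1$. \hfill$\square$

\medskip
{\it A flow of bounded speed} becomes uniform near any wall point that can be touched by a disc. For uniformly elliptic equations this is Caffarelli's lemma on linear behaviour \cite{CS}. The related obstruction to subsonic flow at protruding corners is studied in \cite{Ell}. We also need the sonic case, where uniform ellipticity fails. Use coordinates $(x_1,x_2)$, with $e_2=(0,1)$.

\medskip\noindent
{\bf Lemma 3.} {\it Let $\psi>0$ be a limit flow or a harmonic function in $B(e_2,1)$, with $\psi(0,t)\le2Mt$ for $0<t\le1$ and some $M$. Then there are $a>0$ and $r_n\to0$ such that $\psi(r_nx)/r_n\to ax_2$ locally uniformly in $x_2>0$.}

\medskip\noindent
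{\it Proof.} In the harmonic case put $A(P)=P$ and $j_*=\infty$. Hopf's lemma holds in the following form for $0\le a<j_*$. If $\psi-ax_2$ is nonnegative in a disc and at least $\delta>0$ in a smaller concentric disc, then it is at least $c'$ times the distance to the outer circle. Here $c'>0$ depends on $\delta$, the radii and an upper bound for $a$. Indeed, the usual barrier $ax_2+\tau(e^{-\lambda|x-x^0|^2}-e^{-\lambda r^2})$ has, for small $\tau$, its gradient in a region where $A$ is smooth and uniformly elliptic.

By Harnack's inequality the rescalings $\psi(rx)/r$ are precompact as $r\to0$. Let $\psi_1$ be a limit. Hopf's lemma with $a=0$ gives $\psi_1\ge c'x_2$. Let $a(r)$ be the infimum of $\psi_1/x_2$ in the upper half of $B(0,r)$. As $r\downarrow0$ it increases to a finite limit $a>0$. For a limit flow $\psi_1\le j_*|x|$, so $a\le j_*$. Let $\psi_2=\lim\psi_1(s_nx)/s_n$, with $s_n\to0$. By a diagonal argument $\psi_2$ is also a limit of rescalings of $\psi$. We show that $W=\psi_2-ax_2\ge0$ vanishes.

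Suppose first that $a<j_*$ and $W\not\equiv0$. By Hopf's lemma $W>0$ in the half-plane. The functions $\psi_1(s_nx)/s_n-a(3s_n)x_2$ are nonnegative in the upper half of $B(0,3)$. For large $n$ they are bounded below on $[-2,2]\times[\frac12,\frac32]$ by a positive constant. Hopf's lemma in the discs $B((t,1),1)$, $|t|\le1$, gives $a(s_n)\ge a(3s_n)+c'$ with $c'$ independent of $n$. This contradicts the convergence of $a(r)$.

Now let $a=j_*$. Since $\psi_2\le j_*|x|$, we have $0\le W\le j_*x_1^2/(2x_2)$. Put
\[
Y=-\partial_2W\ge0,\qquad X=A(\nabla\psi_2)-q_*e_2 .
\]
The bound $|\nabla\psi_2|\le j_*$ gives $(\partial_1W)^2\le2j_*Y$. Also $(q_*-q)^2(q+2q_*)=j_*-|\nabla\psi_2|\le Y$. Since $1/(1-q_*^2)=3/2$, it follows that for an absolute constant $C_*$
\[
\dv X=0,\qquad -C_*\sqrt Y\le X_2\le0,\qquad |X_1-\tfrac32\partial_1W|\le C_*Y .
\]
Fix $b>0$ and put $l(x_2)=\min\{b,(x_2-1)_+/C_*\}$. Test $\dv X=0$ with $(l-|x_1|)_+\,\eta(x_2/T)$, where $\eta$ decreases from $1$ on $[0,1]$ to $0$ at $2$. The term containing $l'X_2$ is nonpositive. The term containing $\eta'$ tends to zero as $T\to\infty$, by Cauchy--Schwarz and $\int_T^\infty Y\,dx_2=W(x_1,T)$. Hence
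\[
\int_{|x_1|<l}{\rm sgn}(x_1)\,X_1\,\eta\le o(1).
\]
Put $S(x_2)=W(l,x_2)+W(-l,x_2)$. Using $W(0,x_2)=0$ and letting $T\to\infty$, we get
\[
\tfrac32\int S\,dx_2\le C_*\int_{|x_1|<l}Y=C_*\int S\,l'\,dx_2\le\int S\,dx_2 .
\]
The middle terms are finite, so $S=0$. As $b$ is arbitrary, $W$ vanishes high enough on every vertical line.

On the other hand, positivity of $W$ propagates upward. Suppose that $W>0$ at some point, and move the origin there. Given $T>0$, put
\[
\Phi=x_2+\lambda x_1^2,\qquad Z=\tau(e^{-2\lambda\Phi}-e^{-2\lambda T}),\qquad U=\{x_2>0,\ \Phi<T\}.
\]
Choose $\lambda$ so large that $W>0$ on the closed base of $U$. For small $\tau$ we then have $Z\le W$ on $\partial U$, and $|j_*e_2+\nabla Z|<j_*$ in $U$. The direction $\nu$ of this vector is close to $e_2$, so that $\partial_\nu^2Z\ge0$. Also $\Delta Z\ge0$. Therefore
\[
\dv A(j_*e_2+\nabla Z)=\frac{\Delta Z}{1-q^2}+\Big(\frac1{1-3q^2}-\frac1{1-q^2}\Big)\partial_\nu^2Z\ge0 .
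\]
By comparison $W\ge Z>0$ in $U$. Since $T$ is arbitrary, $W$ is positive on a whole vertical ray. This contradiction shows that $W=0$. \hfill$\square$

\medskip
{\it At a rough wall} the flow must therefore keep accelerating as the wall is approached. Consider a stable state with a sheet of width $R\in[\xi,R_0]$. By (\ref{apri}) and the maximum principle, we can choose $C_1$ so that $\tilde\psi=\psi+C_1R/\xi\ge1$ wherever $d\ge R$. Define the local Mach number
\[
N=\xi\tilde\psi/d .
\]
By (\ref{apri}), $N\le C$ wherever $d\ge R$.

The Mach number controls the depletion. Testing the second equation in (\ref{eqs}) with $\eta^2/f$ gives
\[
\int\eta^2(1-\rho)\le\xi^2\int\big(\eta^2|\nabla\phi|^2+|\nabla\eta|^2\big).
\]
Now use $|\nabla\phi|\le2|\nabla\psi|$, the Caccioppoli and Harnack inequalities, and $\tilde\psi\ge1$. If $B(z,2r)\subset\Omega$ lies outside the sheet, then
\begin{equation}
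r^{-2}\int_{B(z,r)}(1-\rho)\le C\big(\xi\tilde\psi(z)/r\big)^2 .
\label{depl}
\end{equation}

\noindent
{\bf Lemma 4.} {\it Let $\Gamma$ be uniformly rough. There are $d_0>0$ and $n_0>1$, depending only on $\Omega$, with the following property. If $n_0^2R\le d(z)\le d_0$, then the normal segment of $z$ contains a point $z'$ with $d(z')\ge d(z)/n_0$ and $N(z')\ge2N(z)$. The same holds with $y/d$ in place of $N$, for all $d(z)\le d_0$.}

\medskip\noindent
{\it Proof.} Take $d_0\le\epsilon/2$ so small that discs of radius $3d_0$ centred on $\Gamma$ miss the lid and have diameter less than $1$. Suppose that the claim fails for every $n_0=n$, at points $z_n$ of states $u_n$. Rescale and rotate so that $z_n^*=0$ and $z_n=e_2$. The rescaled $\xi_n$ and $R_n$ tend to zero.

Along a subsequence the floors converge locally, in the Hausdorff sense, to a closed set $\Gamma_\infty$. Let $U$ be the component of $B(0,3)\setminus\Gamma_\infty$ containing $B(e_2,1)$. By the Harnack and H\"older estimates, $\tilde\psi_n/\tilde\psi_n(e_2)$ subconverges in $U$ to a positive function $\psi_\infty$. The failure of the claim gives $\psi_\infty(0,t)\le2t$.

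We may assume that $N(z_n)\to M$. If $M>0$, then $M\psi_\infty$ is a limit flow by Lemma 2. If $M=0$, then $\rho_n\to1$ locally in $L^1$ by (\ref{depl}), and $\psi_\infty$ is harmonic. In either case Lemma 3 gives $\psi_\infty(r_kx)/r_k\to ax_2$ with $a>0$.

By roughness, the segment $[-r_k,r_k]\times\{0\}$ contains a point $(t_k,0)$ at distance at least $2\epsilon r_k$ from $\Gamma_\infty$. For large $k$ the disc of radius $2\epsilon r_k$ about this point meets $B(e_2,1)$, so it lies in $U$. Harnack's inequality in this disc gives
\[
\psi_\infty(t_k,\epsilon r_k)\le C\psi_\infty(t_k,\delta r_k)\qquad(0<\delta<\epsilon).
\]
In the limit $a\epsilon\le Ca\delta$, which is false for small $\delta$. For $y/d$ only the harmonic case occurs. \hfill$\square$

\medskip
Put $\sigma=\min\{1/4,\ \ln2/\ln n_0\}$. Apply Lemma 4 repeatedly along one normal segment. Each step doubles $N$ and divides $d$ by at most $n_0$, while $N$ stays bounded. Hence
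\begin{equation}
N\le C(R/d)^\sigma\qquad(R\le d\le d_0).
\label{decay}
\end{equation}
Do the same for $y/d$, using (\ref{harn}) between successive points. This gives $y(z')/d(z')\ge c\,(d(z)/d(z'))^\sigma\,y(z)/d(z)$ on the whole normal segment. Since $\Psi\le H$, it follows that
\begin{equation}
\Psi(r)\le C\Psi(\xi)(r/\xi)^{1-\sigma}\qquad\text{for all } r\ge\xi .
\label{growth}
\end{equation}
Taking $r=d_0$ proves the last assertion of Theorem 1.

\medskip
{\it The upper bound on the flux}, Theorem 1(b), now follows. Put $\ell=\Psi(R)$, which is small by (\ref{beur}), and work in the $w$-strip. The region $y\ge\ell$ has $d\ge R$. By (\ref{harn}), $d\ge Ry/(2\ell)$ there.

Fix $y_0$ so that $y\le y_0$ implies $d\le d_0$. For $4\ell\le y\le y_0$, apply (\ref{depl}) with $r=d/4$ and then (\ref{decay}). By Koebe's theorem the mean of $1-\rho$ over $B(w,cy)$ is at most $C(\ell/y)^{2\sigma}$.

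Let $\psi_*$ solve $\dv(\rho^{-1}\nabla\psi_*)=0$ in the strip $\ell<y<H$, with boundary values $0$ and $V$. The maximum principle gives $\tilde\psi\ge\psi_*$. Choose $x_0$ so that the maximum defining $\Psi(R)$ is attained at $x_0+i\ell$, and put $w_0=x_0+2i\ell$. After reflection in $y=\ell$, the mean of $1-\rho$ over $B(w_0,s)$ is at most $C(\ell/s)^{2\sigma}$ for $\ell\le s\le1$. Summing over dyadic $s$ gives $D(w_0,\ell)\le C$. By Lemma 1,
\[
\tilde\psi(w_0)\ge\psi_*(w_0)\ge cV\ell .
\]
Koebe's theorem gives $d\le CR$ at $w_0$, so $\tilde\psi(w_0)\le CR/\xi$ by (\ref{apri}). Hence $V\le CR/(\xi\ell)$, as claimed.

\medskip
{\it Stable vortex-free states} are constructed in the strip, where the wall enters only through the integrable weight $m=|g'|^2/\xi^2$. The energy there is $\int|\nabla u|^2+\frac m2(1-|u|^2)^2$. The floor may now be arbitrary. Suppose that a small $\ell\ge\Psi(\xi)$ and some $\sigma\in[0,1/2]$ satisfy
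\begin{equation}
\Psi(r)\le C\ell\,(r/\xi)^{1-\sigma}\qquad(r\ge\xi).
\label{hyp}
\end{equation}
Put $\beta(y)=\min\{1,(\ell/y)^\sigma\}$ and $\Sigma=1+\int_\ell^1\beta\,dy/y$. We prove that a stable state with $\rho\ge0.9$ exists whenever
\begin{equation}
V^2\ell^2\,\Sigma\le c .
\label{cond}
\end{equation}
Three choices then give Theorem 1(a) and Theorem 2:
\begin{itemize}
\item For a uniformly rough floor take $\ell=\Psi(\xi)$ and the $\sigma$ of (\ref{growth}). Then $\Sigma\le C$.
\item For any floor take $\ell=C\sqrt\xi$ and $\sigma=1/2$, by (\ref{beur}). Again $\Sigma\le C$.
\item For any floor take $\ell=\Psi(\xi)$ and $\sigma=0$, by (\ref{harn}). Then $\Sigma\le C\ln(1/\xi)$.
\end{itemize}

A point with $y>\ell$ has $d>\xi$ and $y\le\Psi(d)$. So (\ref{hyp}) gives $d/\xi\ge c(y/\ell)^{1+\sigma}$, and therefore
\begin{equation}
m\ge c\,(\ell\beta)^{-2}\qquad(y>\ell).
\label{weight}
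\end{equation}
Put $\delta=1/(20\Sigma)$. Let $\mathcal K$ be the closed convex set of periodic $L^2$ functions with $1-\delta\beta\le f\le1$. For $f\in\mathcal K$, let $\psi,\phi$ be as in Lemma 1 with $\rho=f^2$, and put $\mu=|\nabla\phi|^2$. Extend $m$, $\beta$ and $\mu$ evenly across the edges.

The mean of $\beta$ over any disc of radius $s\in[\ell,1]$ is at most $C\beta(s)$. Hence $D(w,\ell)\le C\delta\Sigma\le C$ for all $w$. Lemma 1, with a covering for $s>\ell$, gives $\int_{B(w,s)}\mu\le CV^2(\ell s+s^2)$. Integrating against the kernel $K_0(|w|/\lambda)/2\pi$ of $(-\Delta+\lambda^{-2})^{-1}$, we find
\begin{equation}
\theta_\lambda:=(-\Delta+\lambda^{-2})^{-1}\mu\le CV^2\ell\lambda\qquad(\lambda\le C\ell).
\label{yuk}
\end{equation}
In particular $\theta_\ell\in H^1$ and $\mu\in H^{-1}$. So the periodic Neumann problem
\begin{equation}
-\Delta k+mf(1+f)\,k=f\mu
\label{keq}
\end{equation}
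has a unique solution $k\ge0$ with $\int|\nabla k|^2+mk^2<\infty$. Since $f(1+f)\ge1$, it satisfies $(-\Delta+m)k\le\mu$.

Take an even $C^2$ function $b\ge0$, supported in $[-2,2]$, with $b''\le-1$ on $[-1,1]$. By (\ref{weight}), $-b''(y/\ell)+C_2m\ell^2\ge1$ for a large constant $C_2$. By (\ref{yuk}), the function $\theta_\ell+CV^2\ell^2(C_2+b(y/\ell))$ is then a supersolution. Thus $k\le CV^2\ell^2$.

At a point $w$ with $y\ge2\ell$, we have $m\ge\lambda^{-2}$ in $B(w,y/2)$, with $\lambda=C\ell\beta(y)$. Compare $k$ in this disc with $\theta_\lambda$ plus a multiple of the Bessel function $I_0(|w'-w|/\lambda)$. Since $I_0(t)\ge ct$,
\[
k(w)\le CV^2\ell\lambda+\frac{CV^2\ell^2}{I_0(y/2\lambda)}\le CV^2\ell^2\beta(y).
\]
Under (\ref{cond}) we conclude that $k\le\delta\beta$ everywhere. So $f\mapsto1-k$ maps $\mathcal K$ into itself.

Testing (\ref{keq}) with $k$ bounds the image in $H^1$, so the image is precompact. The map is also continuous. If $f_n\to f$ in $L^2$, then $\psi_n\to\psi$ in $H^1$ and $\mu_n\to\mu$ in $L^1$. Every weak limit of the bounded functions $k_n$ then solves (\ref{keq}) and equals $k$. Schauder's theorem gives a fixed point $f=1-k$. For it, (\ref{keq}) reads $\Delta f+mf(1-f^2)=f|\nabla\phi|^2$. Hence $u=fe^{i\phi}$ is a state with flux $V$ and $f\ge0.95$.

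To prove stability, test (\ref{keq}) with $h^2/(k+\tau)$ and let $\tau\downarrow0$. Since $k\le1/20$,
\[
19\int\mu h^2\le\int|\nabla h|^2+2mh^2 .
\]
In (\ref{Q}), where $\xi^{-2}$ is now replaced by $m$, use $4|h\nabla\phi\cdot\nabla\chi|\le8\mu h^2+\frac12|\nabla\chi|^2$. This gives
\[
Q\ge\Big(0.81-\frac8{19}\Big)\int\big(|\nabla h|^2+2mh^2\big)+\frac12\int\rho|\nabla\chi|^2 .
\]
So $Q>0$ except for a constant change of phase. Theorems 1 and 2 are proved.

\medskip
{\it For von Koch walls} the roughness condition follows from self-similarity. If it failed, rescaling would give a segment contained in finitely many similar copies of the curve. By Baire's theorem one copy would contain a segment. This is impossible, since every subarc contains a copy of the whole curve. The condition passes to finite unions, by applying it successively to subsegments.

Now take a polygonal floor with a thin tooth, and replace each side by a Koch arc of small angle. The fluid contains a sector with vertex at the tip and opening $\omega$ as close to $2\pi$ as we like. Comparison with the harmonic function of the sector gives $\Psi(r)\ge cr^{\pi/\omega}$, so $V_c\le C\xi^{-\pi/\omega}$. The bound $p\ge1/4$ therefore cannot be improved, even among uniformly rough walls.

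\medskip
{\it An exactly solvable fractal} is the Julia set $J$ of $P(\zeta)=\zeta^2-b$, with $0<b<3/4$. It is a Jordan curve around the origin, and $P$ is expanding on it \cite{CG}. It lies in the disc $|\zeta|\le\Lambda/2$ and contains the fixed point $\Lambda/2$, where $\Lambda=1+\sqrt{1+4b}$. Let the channel be the preimage, under $\zeta=e^{-2\pi iz}$, of the region between $J$ and $|\zeta|=2$.

By the maximum principle, $y$ is comparable to the Green function of the exterior of $J$, which doubles under $P$. A point at distance $r$ from $J$ is mapped to distance at most $r(\Lambda+r)$, with equality for $\zeta=\Lambda/2+r$. Reaching a distance of order one thus takes at least $\log_\Lambda(1/r)-O(1)$ steps, and this number is attained. Hence $\Psi(r)\asymp r^\alpha$ with $\alpha=\ln2/\ln\Lambda<1$.

This floor is uniformly rough. Otherwise we could enlarge the offending segments by iterates of $P$, with bounded distortion, and find an analytic arc in $J$. The iterates of this arc cover $J$, which contains no critical point. So $J$ would be analytic and $\Psi(r)\asymp r$, a contradiction. Theorem 1 now gives
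\begin{equation}
V_c\asymp(1-T/T_c)^p,\qquad p=\frac{\ln2}{2\ln\big(1+\sqrt{1+4b}\,\big)},
\end{equation}
with constants depending also on $L$ and $\xi_0$. The exponent takes every value between $\ln2/\ln9\approx0.315$ and $1/2$.

\medskip
{\it The surface sheet} must grow once $V_c$ is passed. If $\Psi(r)\asymp r^\alpha$ on a uniformly rough floor, Theorem 1(b) shows that any stable state with a sheet of width $R\in[\xi,R_0]$ has
\[
R\ge c\,\xi\,(V/V_c)^{1/(1-\alpha)}\qquad(L=1).
\]
This is a rigorous counterpart of the velocity-dependent sheet proposed in \cite{Kus}. What we prove is depletion below half the equilibrium density out to this distance. We do not prove that the depleted region contains a zero of $u$, and we do not follow the dynamics of vortex emission.

\medskip
{\it For $^3$He} the two exponents $1/2$ and $1/4$ quoted in \cite{Kus} are the ends of the range allowed by Theorem 2. Within the model, a measured $p$ determines the H\"older exponent $\alpha=2p$ of a uniformly rough wall. The results extend to flow across parallel ridges in three dimensions, for states independent of the coordinate along the ridges, because that coordinate adds only a nonnegative term to $Q$. They assume a one-component order parameter and neglect thermal activation. They do not address the fluctuation regime of $^4$He, for which \cite{Kus} proposes $p=1$.

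\end{document}
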